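\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ewm}{\textsf{EWM}\xspace}
\newcommand{\scss}{\textsf{SCSS}\xspace}
\newcommand{\per}{\operatorname{per}}
\newcommand{\vin}{\mathrm{in}}
\newcommand{\vout}{\mathrm{out}}

\title{Edge-Minimum Walks of Modular Length:\\ One Steiner Terminal per Prime Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Amarilli, Groz and Wein showed that, in an $n$-vertex directed graph, an $st$-walk of length $r \bmod q$ with the fewest distinct edges can be found in time $n^{O(\log q)}\cdot 2^{O(q\log^2 q)}$. We solve the problem in time $n^{O(k)}\cdot(\log q)^{O(1)}$, where $k$ is the smaller of $\log n/\log\log n$ and the number $\omega(q)$ of distinct prime factors of~$q$. The problem is thus polynomial for prime powers and quasi-polynomial for all moduli, even when they are written in binary.

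We also show that $\omega(q)$ is exactly the right parameter. For every fixed $q\geq 2$, the problem with edge costs is equivalent to Strongly Connected Steiner Subgraph with $\omega(q)+1$ terminals, under reductions that preserve the size of the graph up to a constant factor.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that we want a walk from $s$ to $t$ in a directed graph, using as few \emph{distinct} edges as possible. Which constraint on its length is harder to meet, a remainder modulo $6$ or a remainder modulo $1024$? The known running times point to the larger modulus. We will see that the modulus $1024$ behaves like the modulus~$2$, and that what matters is the number of distinct primes involved. The problem was introduced by Amarilli, Groz and Wein~\cite{AGW}:

\begin{center}
\fbox{\parbox{0.93\linewidth}{\textbf{Edge-Minimum Walk of Modular Length (\ewm):}\\
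\textbf{Input:} A directed graph $G$ with $n$ vertices and $m$ edges, vertices $s,t$, and integers $0\leq r<q$.\\
\textbf{Output:} A smallest set of edges containing an $st$-walk of length $r \bmod q$, if there is one.}}
\end{center}

In \emph{\ewm with costs}, each edge has a nonnegative integer cost, and we minimize the total cost of the set. The case $q=1$ is the shortest path problem, so we assume $q\geq 2$ throughout.

The main theorem of~\cite{AGW} solves \ewm in time $n^{O(\log q)}\cdot 2^{O(q\log^2 q)}$, the exponent of $n$ being $7+3\log_2 q$. We know of no later improvement. That paper asks whether time $n^{O(\log q)}$ is possible, or whether the problem is instead \textsf{NP}-hard when $q$ is part of the input.

A close relative of \ewm is \emph{Strongly Connected Steiner Subgraph} (\scss). Given a directed graph with edge costs and a set of terminals, it asks for a cheapest strongly connected subgraph containing the terminals. We write $k$-\scss when there are at most $k$ terminals. Feldman and Ruhl~\cite{FR} solved $k$-\scss in time $n^{O(k)}$, and the problem is \textsf{W[1]}-hard with parameter $k$~\cite{GNS,CFHM}; see~\cite{JKNW} for recent work on other parameters. It is shown in~\cite[Section~8]{AGW} that $k$-\scss reduces to \ewm when $q$ is the product of the first $k$ primes. Our results come from a reduction in the opposite direction.

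\paragraph{Our results.}
Let $\omega(q)$ be the number of distinct prime factors of $q$, and recall that $\omega(q)=O(\log q/\log\log q)$. Our main result is the following.

\begin{theorem}\label{th:main}
With $q$ and $r$ written in binary, \ewm can be solved in time
\[
n^{O(k)}\cdot(\log q)^{O(1)},\qquad\text{where } k=\min\{\omega(q),\ \log n/\log\log n\}.
\]
\end{theorem}

This answers the question of~\cite{AGW} with a bound below $n^{O(\log q)}$. The factor exponential in $q$ disappears, and the exponent of $n$ is an absolute constant when $q$ is a prime power. The next result shows that no improvement is possible for a fixed modulus, in the presence of costs, without the same improvement for \scss.

\begin{theorem}\label{th:equiv}
Fix $q\geq 2$. Then \ewm with costs and modulus $q$ is equivalent to $(\omega(q)+1)$-\scss in the following sense. Each problem can be solved with $O(1)$ calls to the other, on graphs with $O(n)$ vertices and $O(n+m)$ edges, and $O(m+n\log n)$ additional time.
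\end{theorem}

With the algorithm of~\cite{FR}, this gives time $O(mn^{2\omega(q)-1}+n^{2\omega(q)}\log n)$ for fixed $q$. For odd walks the bound is $O(mn+n^2\log n)$, where~\cite{AGW} gives $O(n^{10})$. We also obtain a classification of the original problem, without costs.

\begin{corollary}\label{cor:class}
\begin{enumerate}
\item Let $\mathcal Q$ be a decidable set of moduli. If $\omega$ is bounded on $\mathcal Q$, then \ewm restricted to $q\in\mathcal Q$ is solvable in polynomial time. Otherwise it is \textsf{W[1]}-hard with parameter $q$.
\item \ewm is not \textsf{NP}-hard unless every problem in \textsf{NP} is solvable in time $n^{O(\log n/\log\log n)}$.
\item Whether $q$ is written in unary or in binary, \ewm is polynomial-time Turing equivalent to \scss on instances with $N$ vertices, polynomially bounded costs, and $k$ terminals with $k!\leq N$.
\end{enumerate}
\end{corollary}

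We do not use the Exponential Time Hypothesis, which has recently been reported to be false (see the account in~\cite{KK}). The two equivalences are unconditional.

\paragraph{A smaller exponent.}
When $\omega(q)$ is large, our structural results give a better constant than the black-box use of~\cite{FR}, and they do so for \scss as well.

\begin{theorem}\label{th:half}
Let $k=\omega(q)$. Then \ewm can be solved in time $(n\cdot\min\{q,n\})^{k/2+O(k^{2/3})}\cdot(\log q)^{O(1)}$, also with costs. For every fixed $k$, the problem $k$-\scss can be solved in time $O(n^{k/2+O(k^{2/3})})$.
\end{theorem}

\section{Technical Overview}
\label{sec:overview}

The algorithm of~\cite{AGW} rests on a cutwidth bound. A walk is cut into segments, each of which enlarges a subgroup of $\mathbb Z/q\mathbb Z$, so there are $O(\log q)$ segments. A dynamic program then stores a set of remainders for each pair of boundary vertices, which costs the factor $2^{O(q\log^2q)}$. We keep the idea of looking at a subgroup, but we examine what happens to it when a part of the solution is \emph{deleted}.

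\paragraph{One terminal per prime.}
The remainders available in a solution form a coset determined by its \emph{period} $g$, the greatest common divisor of $q$ and its cycle lengths. Consider a minimal solution that is strongly connected. Each maximal proper strongly connected subgraph containing $s$ is obtained by deleting one ear. By minimality, the deletion makes the period divisible by $gp$ for some prime $p$ dividing~$q$. We show that two different ears cannot have the same prime. Hence $s$ and one vertex from each of at most $\omega(q)$ ears \emph{force} the solution: no proper strongly connected subgraph contains them all. Section~\ref{sec:forcing} proves this for arbitrary minimal solutions.

\paragraph{Making \scss see lengths.}
We do not know the forcing vertices, and a Steiner subgraph has no reason to have the right period. We therefore guess a small \emph{pattern} that describes the shape of the solution and a certificate for its period. Each edge of the pattern is routed in a copy of $G$ equipped with a length counter. The forcing property guarantees that a Steiner subgraph uses every edge of the pattern, so the certificate needs no terminals of its own.

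A minimal solution can have arbitrarily many branch vertices, because two paths going in opposite directions can form a long \emph{ladder}. Ladders are well known in this area: they correspond to the flips of~\cite{FR}, and they underlie the structural results of~\cite{FM,CFHM,EKPS}. What we add, in Section~\ref{sec:skeleton}, is a way to compress ladders that preserves both the period and the forcing property.

\paragraph{Large moduli.}
A cycle has length at most $n$. After counting the length of one cycle exactly, we can therefore do all other counting modulo a divisor of $q$ that is at most $n$. Similarly, the product of the primes attached to the ears is at most $n^3$ whenever there are two ears or more. These two facts make the reduction of Section~\ref{sec:algo} polynomial even when $q$ is huge.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Basic definitions.}
Graphs are directed unless stated otherwise. Auxiliary graphs may have parallel edges. Paths and cycles are simple and directed, and walks and paths may be empty. The cost $c(H)$ of a subgraph $H$ counts each edge once. Edges of $G$ have length~$1$, while edges of auxiliary graphs may have other integer lengths. The length $\ell(w)$ of a walk counts edges with multiplicity. As in~\cite{AGW}, a \emph{candidate solution} is a subgraph containing an $st$-walk of length $r\bmod q$. It is \emph{minimal} if no proper subgraph is a candidate solution. If there is a candidate solution, then some cheapest one is minimal.

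We work with costs throughout, and count operations on costs as unit time. We set
\[
U=\min\{q,n+1\},\qquad \kappa=\max\bigl(\{1\}\cup\{\omega(d): d\mid q,\ d\leq n^3\}\bigr).
\]
Then $\kappa\leq\omega(q)$ and $\kappa!\leq\min\{q,n^3\}\leq U^3$. In particular $\kappa=O(\log n/\log\log n)$, and both $2^\kappa$ and $\kappa^\kappa$ are $U^{O(1)}$. We can compute $\kappa$ with $U^{O(1)}$ trial divisions.

We use the following algorithms as black boxes.

\begin{theorem}[Feldman and Ruhl~\cite{FR}]\label{th:fr}
On a graph with $n$ vertices, $m$ edges and nonnegative edge costs, $k$-\scss can be solved in time $n^{O(k)}$, and in time $O(mn^{2k-3}+n^{2k-2}\log n)$ for fixed $k\geq 2$. A cheapest subgraph containing a path from $s_1$ to $t_1$ and a path from $s_2$ to $t_2$ can be found in polynomial time.
\end{theorem}

\paragraph{Potentials and periods.}
A \emph{$d$-potential} of a graph $H$ is a map $\phi\colon V(H)\to\mathbb Z$ such that $\ell(e)\equiv\phi(v)-\phi(u)\pmod d$ for every edge $e=(u,v)$. We call $H$ \emph{$d$-balanced} if it has one. The \emph{signed length} of a cycle of the underlying undirected multigraph is the length of its forward edges minus the length of its backward edges. The \emph{period} $\per(H)$ is the gcd of $q$ and all these signed lengths. By propagating a potential along a spanning forest, we see that a divisor $d$ of $q$ divides $\per(H)$ if and only if $H$ is $d$-balanced. If $J\subseteq H$, then $\per(H)$ divides $\per(J)$.

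A graph is a \emph{chain from $s$ to $t$} if its strongly connected components (SCCs) can be ordered so that $s$ is in the first, $t$ is in the last, and the edges between distinct SCCs are exactly one edge from each SCC to the next. These edges are its \emph{bridges}. The graph spanned by an $st$-walk is such a chain, and so is every strongly connected graph containing $s$ and $t$. The following fact is standard.

\begin{lemma}\label{lem:chain}
Let $H$ be a chain from $s$ to $t$, and let $w$ be an $st$-walk in $H$. Then $\per(H)$ is the gcd of $q$ and the lengths of the cycles of $H$. Further, $H$ has an $st$-walk of length $r\bmod q$ if and only if $r\equiv\ell(w)\pmod{\per(H)}$.
\end{lemma}

\begin{proof}
Let $d$ be this gcd, which is a multiple of $\per(H)$. Every closed walk has length divisible by $d$. In each SCC, fix a root and let $\phi(v)$ be the length of a walk from the root to $v$. All choices agree modulo $d$, because the same walk back to the root closes them all. So each SCC has a $d$-potential, and we can shift these potentials to fit the bridges. Hence $d=\per(H)$, and all $st$-walks have the same length modulo~$d$. Conversely, take an $st$-walk that visits every vertex. We can insert any cycle any number of times, and thus add any multiple of $d$ to its length modulo~$q$.
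\end{proof}

\begin{lemma}\label{lem:few}
Every nonempty family of integers in $[1,n]$ has a nonempty subfamily of at most $\kappa+1$ members that has the same gcd with $q$.
\end{lemma}

\begin{proof}
Take any member $\lambda$. The number $\gcd(q,\lambda)$ has at most $\kappa$ distinct prime factors. For each such prime $p$, add a member whose $p$-adic valuation is minimum.
\end{proof}

\section{Forcing Set of a Minimal Solution}
\label{sec:forcing}

In this section and the next, we fix a minimal candidate solution $H$ that contains a cycle, and we let $g=\per(H)$. For the analysis only, we subdivide every edge $e$ of $H$ once. The first half has length $1$ and cost $c(e)$, and the second half has length $0$ and cost $0$. The subdivided graph, still called $H$, remains minimal, and its cycles have lengths in $[1,n]$.

By minimality, $H$ is spanned by a walk, so it is a chain from $s$ to $t$. Lemma~\ref{lem:chain} gives the following.
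\begin{equation}\tag{$*$}
\text{If $J\subseteq H$ is a chain from $s$ to $t$ and $\per(J)=g$, then $J=H$.}
\end{equation}

Let $C_1,\dots,C_\nu$ be the SCCs of $H$ that contain a cycle, in order. Let $\vin_i$ and $\vout_i$ be the first and last vertices of $C_i$ on an $st$-walk, and let $\vout_0=s$. The \emph{link} $L_i$ is the path of bridges from $\vout_{i-1}$ to $\vin_i$; only $L_1$ can be empty. The \emph{final path} is the possibly empty path from $\vout_\nu$ to $t$.

\begin{lemma}\label{lem:nu}
We have $\nu\leq\kappa+1$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:chain} and~\ref{lem:few}, some $\kappa+1$ or fewer cycles have lengths whose gcd with $q$ is $g$. If $C_i$ contained none of them, replacing $C_i$ by a path from $\vin_i$ to $\vout_i$ would contradict~($*$).
\end{proof}

The \emph{core} $K$ is the union of the links and the $C_i$. We obtain $K^*$ from $K$ by adding, for each nonempty link $L_i$, a \emph{return edge} $(\vin_i,\vout_{i-1})$ of length $-\ell(L_i)$. A link and its return edge form a \emph{link cycle}, of length~$0$. The graph $K^*$ is strongly connected, and each of its cycles is a link cycle or lies in some $C_i$. Hence $\per(K^*)=\per(K)=g$.

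\begin{lemma}\label{lem:proper}
If $J$ is a proper strongly connected subgraph of $K^*$ containing $s$, then $\per(J)\neq g$.
\end{lemma}

\begin{proof}
Let $J^-$ be $J$ without its return edges. Either $J$ is the single vertex $s$, or for some $i$ the graph $J^-$ consists of the links $L_1,\dots,L_i$ and of strongly connected subgraphs of $C_1,\dots,C_i$ joined by these links. So $J^-$ is a chain starting at $s$, and $\per(J^-)=\per(J)$.

Let $Q$ be a shortest path in $H$ from the last SCC of $J^-$ to $t$. It meets $J^-$ only in its first vertex. Thus $J^-\cup Q$ is a chain from $s$ to $t$ with the same cycles as $J^-$. If $\per(J)=g$, then $J^-\cup Q=H$ by~($*$). Then $J^-$ contains all of $C_1,\dots,C_\nu$, and so $J=K^*$.
\end{proof}

We can now prove the main result of this section.

\begin{lemma}[Forcing Lemma]\label{lem:forcing}
There is a set $T\subseteq\{s\}\cup V(C_1)\cup\dots\cup V(C_\nu)$ with $s\in T$ and $2\leq|T|\leq\kappa+1$ such that the only strongly connected subgraph of $K^*$ containing $T$ is $K^*$ itself.
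\end{lemma}

\begin{proof}
Let $J_1,\dots,J_k$ be the inclusion-maximal graphs among the proper strongly connected subgraphs of $K^*$ that contain $s$. We have $k\geq 1$, since the single vertex $s$ is such a subgraph.

\medskip
\textbf{Step 1: Ears.}
Take an edge outside $J_i$ whose source is in $J_i$, and extend it by a shortest path back to $J_i$. This gives an \emph{ear} $Y_i$, that is, a path or cycle from some $u_i\in V(J_i)$ to some $v_i\in V(J_i)$ with no edge and no internal vertex in $J_i$. By maximality, $K^*=J_i\cup Y_i$. So the internal vertices of $Y_i$ have in-degree and out-degree $1$ in $K^*$, and a cycle that uses one edge of $Y_i$ uses all of them.

The ear does not lie on the cycle of a link $L_j$. Otherwise $J_i$ would contain both $s$ and $C_j$, hence this whole link cycle. So $Y_i$ lies in some $C_j$, and $J_i$ contains all link cycles. The first edge of $Y_i$ is incident with a subdivision vertex $x_i$. This vertex is not in $J_i$, since otherwise $J_i$ would contain both of its edges. Let $T=\{s,x_1,\dots,x_k\}$. Every proper strongly connected subgraph containing $s$ lies in some $J_i$, and therefore misses $x_i$. It remains to show that $k\leq\kappa$.

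\medskip
\textbf{Step 2: Different ears have different primes.}
By Lemma~\ref{lem:proper}, there is a prime $p_i$ such that $gp_i$ divides $\per(J_i)$, and hence divides $q$. Let $\phi_i$ be a $gp_i$-potential of $J_i$.

Suppose that $p_i=p_j=p$ with $i\neq j$. The union $J_i\cup J_j$ is strongly connected, so it is $K^*$ by maximality. Thus $Y_i\subseteq J_j$. Let $Q$ be a path from $v_i$ to $u_i$ in $J_j$, empty if $u_i=v_i$. It can enter $Y_i$ only by an edge leaving $u_i$, so it uses no edge of $Y_i$. Hence $Q$ lies in $J_i$ as well. As $Y_iQ$ is a closed walk in $J_j$, we get
\[
\ell(Y_i)\equiv-\ell(Q)\equiv\phi_i(v_i)-\phi_i(u_i)\pmod{gp}.
\]
So $\phi_i$ extends along $Y_i$ to a $gp$-potential of $K^*$, contradicting $\per(K^*)=g$. Therefore $p_1,\dots,p_k$ are distinct prime factors of $q$.

\medskip
\textbf{Step 3: The primes are small.}
Suppose that $H$ has two cycles of different lengths $\lambda,\lambda'\in[1,n]$. Modulo $p_i$, a cycle that avoids the edges of $Y_i$ has length $0$, and every other cycle has length $\ell(Y_i)+\phi_i(u_i)-\phi_i(v_i)$. So each $p_i$ divides $\lambda\lambda'(\lambda-\lambda')$. The divisor $p_1\cdots p_k$ of $q$ is thus at most $n^3$, and $k\leq\kappa$.

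Otherwise all cycles of $H$ have the same length, and each of them has period $g$ on its own. By Lemma~\ref{lem:proper}, no $J_i$ contains one. Then each $J_i$ consists of exactly $s$ and the link cycles, so $k=1\leq\kappa$.
\end{proof}

\section{Skeleton of a Minimal Solution}
\label{sec:skeleton}

We now compress the core to a graph with $O(\kappa)$ edges. Some of its edges come in pairs, which stand for the two sides of a long piece of ladder. Later, the two edges of a pair will be routed in the same copy of~$G$, where a walk could cross from one to the other. The next definition ensures that such crossings cannot replace any edge.

\begin{definition}[Shape]\label{def:shape}
A \emph{shape} consists of a chain $S$ from a vertex $x_s$ to a vertex $x_t$, a partition of its edges into \emph{groups} of size one (\emph{single edges}) or two (\emph{pairs}), and a set $T\subseteq V(S)$ with $2\leq|T|\leq\kappa+1$. These must satisfy the following condition. Let $S^+$ be obtained from $S$ by adding a \emph{return edge} $(y,x)$ for every bridge $(x,y)$, and two \emph{cross edges} $(x,y')$ and $(x',y)$ for every pair $\{(x,y),(x',y')\}$. Then every strongly connected subgraph of $S^+$ that contains $T$ contains all edges of $S$.
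\end{definition}

\begin{proposition}[Skeleton Lemma]\label{prp:skeleton}
There is a shape with $O(\kappa)$ edges, with $V(S)\subseteq V(K)$, $x_s=s$ and $x_t=\vout_\nu$, in which each edge $f$ \emph{represents} a path $W_f$ of $K$ with the same endpoints, so that the following holds for the lengths $\ell(f)=\ell(W_f)$.
\begin{enumerate}
\item[(a)] The graphs $K_\gamma=\bigcup_{f\in\gamma}W_f$, where $\gamma$ ranges over the groups, partition the edges of $K$.
\item[(b)] Some cycle of $S$ consists of single edges and has length in $[1,n]$.
\item[(c)] Let $g_1$ be the period of the subgraph of $S$ formed by the single edges. For each pair $\{f,f'\}$, there is a path of single edges from the target of $f$ to the source of $f'$ such that $W_f$, $W_{f'}$ and the paths represented by these single edges together form a $g_1$-balanced graph.
\item[(d)] We have $\per(S)=g$.
\end{enumerate}
\end{proposition}

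The rest of the section proves this proposition, for the set $T$ given by Lemma~\ref{lem:forcing}.

\paragraph{Ladders.}
Fix a component $C_i$, and let $X_i=(T\cap V(C_i))\cup\{\vin_i,\vout_i\}$. We grow a strongly connected subgraph $D$ of $C_i$, starting from the single vertex $\vin_i$. While some $x\in X_i$ is outside $D$, we choose two paths in $C_i$:
\begin{itemize}
\item a path $P$ from a vertex $u$ of $D$ to $x$, with no other vertex in $D$;
\item a path $Q$ from $x$ to a vertex $v$ of $D$, with no other vertex in $D$, that has as few edges outside $P$ as possible.
\end{itemize}
We add the \emph{ladder} $P\cup Q$ to $D$, and call $u,v$ its \emph{attachments}. At the end $D=C_i$, since replacing $C_i$ by $D$ in $K^*$ leaves a strongly connected graph containing $T$. There are at most $\kappa+1$ ladders in each $C_i$, and at most $\kappa+\nu=O(\kappa)$ in total.

Consider one ladder. The components of $(P-u)\cap(Q-v)$ are common subpaths, possibly single vertices, which we call \emph{rungs}. Number them $R_0,\dots,R_h$ along $Q$, so that $R_0$ is the vertex $x$. They occur in the opposite order along $P$. Indeed, the part of $Q$ between two consecutive rungs $R_j$ and $R_{j+1}$ has an edge outside~$P$. If $R_j$ preceded $R_{j+1}$ on $P$, we could follow $P$ between them instead, contradicting the choice of $Q$. So we can write
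\[
Q=R_0Q_0R_1Q_1\cdots R_hQ_h,\qquad P=P_hR_h\cdots P_1R_1P_0R_0,
\]
where the \emph{rails} $P_j$ and $Q_j$ are nonempty paths; see Figure~\ref{fig:ladder}. For $0\leq j<h$, the cycle $Z_j=R_jQ_jR_{j+1}P_j$ is a \emph{cell}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[>=stealth,xscale=2.2,yscale=.75,
  v/.style={circle,fill,inner sep=1.3pt},
  q/.style={->,thick,orange,dashed},p/.style={->,thick,blue},r/.style={->,very thick}]
\node (x) at (0,0) {$x$};
\foreach \i in {1,2,3} {\node[v] (t\i) at (\i,1) {}; \node[v] (b\i) at (\i,-1) {};}
\node (u) at (4,1) {$u$}; \node (v) at (4,-1) {$v$};
\draw[r] (t1) -- node[right] {$R_1$} (b1);
\draw[r] (b2) -- node[right] {$R_2$} (t2);
\draw[r] (t3) -- node[right] {$R_3$} (b3);
\draw[q] (x) -- node[above] {$Q_0$} (t1);
\draw[q] (b1) -- node[below] {$Q_1$} (b2);
\draw[q] (t2) -- node[above] {$Q_2$} (t3);
\draw[q] (b3) -- node[below] {$Q_3$} (v);
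\draw[p] (u) -- node[above] {$P_3$} (t3);
\draw[p] (b3) -- node[below] {$P_2$} (b2);
\draw[p] (t2) -- node[above] {$P_1$} (t1);
\draw[p] (b1) -- node[below] {$P_0$} (x);
\end{tikzpicture}
\caption{A ladder with $h=3$. Each arrow is a path, and the three bounded faces are the cells.}
\label{fig:ladder}
\end{figure}

\paragraph{Defining the skeleton.}
We \emph{mark} $s$, the vertices of all sets $X_i$, and all attachments. There are $O(\kappa)$ marked vertices, and an unmarked vertex belongs to only one ladder or link. If there are cells at all, use Lemma~\ref{lem:few} to choose between $1$ and $\kappa+1$ \emph{witness} cells whose lengths have the same gcd with $q$ as the lengths of all cells of all ladders. A cell is \emph{special} if it is a witness or contains a marked vertex. A vertex lies in at most two cells, so there are $O(\kappa)$ special cells.

A \emph{stretch} is a maximal sequence $Z_i,\dots,Z_j$ of consecutive non-special cells of one ladder. There are $O(\kappa)$ stretches. A stretch is \emph{long} if $j\geq i+2$. In that case its \emph{inner rungs} are $R_{i+1},\dots,R_j$, and its \emph{sides} are the paths
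\[
A=Q_iR_{i+1}Q_{i+1}\cdots R_jQ_j,\qquad A'=P_jR_j\cdots P_{i+1}R_{i+1}P_i .
\]

The vertices of $S$ are the marked vertices and the endpoints of all rungs other than inner rungs of long stretches. Each long stretch gives a pair of edges, representing $A$ and $A'$. We cut all remaining rails, rungs and links at the vertices of $S$, and each resulting nonempty path gives a single edge. Only $O(\kappa)$ cells lie outside long stretches, so $S$ has $O(\kappa)$ edges. Item~(a) holds by construction. Moreover, the graphs $K_\gamma$ of different groups share only vertices of $S$.

\paragraph{The skeleton is a shape.}
In each ladder, $P$ and $Q$ are represented by walks in $S$ from $u$ to $x$ and from $x$ to $v$, and these walks cover the edges of $S$ that come from the ladder. By induction on the ladders, the part of $S$ coming from each $C_i$ is strongly connected. Each nonempty link is represented by one edge. So $S$ is a chain from $s$ to $\vout_\nu$, and its bridges represent the nonempty links.

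We map each edge of $S^+$ to a walk of $K^*$ with the same endpoints. An edge $f$ of $S$ is mapped to $W_f$, and a return edge to the corresponding return edge of $K^*$. The two cross edges of a long stretch $Z_i,\dots,Z_j$ are mapped to $Q_iR_{i+1}P_i$ and $P_jR_jQ_j$. Each $W_f$ has an edge that occurs in the image of no other edge of $S^+$. If $f$ is single, any edge of $W_f$ will do. For the sides $A$ and $A'$, take an edge of $Q_{i+1}$ and of $P_{i+1}$ respectively, using $i<i+1<j$.

Now a strongly connected subgraph of $S^+$ containing $T$ is mapped to a strongly connected subgraph of $K^*$ containing $T$. By Lemma~\ref{lem:forcing} the image is all of $K^*$, so the subgraph contains every edge of $S$.

\paragraph{Lengths in the skeleton.}
A special cell has no edge in a side of a long stretch, so it is represented by a cycle of single edges. This proves~(b) if there is a cell. If there is none, then $K$ is a subdivision of $S$, and (b) holds because $K$ has a cycle.

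It also follows that $g_1$ divides $q$ and the lengths of the witnesses, hence the lengths of all cells. Let $\Lambda$ be the union of the cells of a long stretch $Z_i,\dots,Z_j$. Define a potential along the path $R_iAR_{j+1}$. Modulo $g_1$, it extends along each of $P_i,\dots,P_j$, since each of these rails closes a cell. So $\Lambda$ is $g_1$-balanced. The rung $R_{j+1}$ leads from the end of $A$ to the start of $A'$, and $R_i$ leads from the end of $A'$ to the start of $A$. Both are represented by possibly empty paths of single edges. This proves~(c).

A potential of $K$ restricts to a potential of $S$, so $g$ divides $d=\per(S)$. Conversely, let $\phi$ be a $d$-potential of $S$, and note that $d$ divides $g_1$. For each single edge $f$, extend $\phi$ along $W_f$. For each long stretch, take a $d$-potential of $\Lambda$ that agrees with $\phi$ at the first vertex of $R_i$. The path $R_iAR_{j+1}$ is represented by a path of $S$ that passes through all vertices of $S$ in $\Lambda$. So the two potentials agree modulo $d$ on these vertices, and $\phi$ extends to $\Lambda$. Thus $K$ is $d$-balanced, and $d$ divides $g$. This proves~(d) and completes the proof of Proposition~\ref{prp:skeleton}.

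\section{Computing an Optimal Solution with Calls to \scss}
\label{sec:algo}

In this section we prove the following reduction, and deduce Theorem~\ref{th:main} from it.

\begin{theorem}\label{th:reduction}
\ewm with costs can be solved with $U^{O(1)}$ calls to $(\kappa+1)$-\scss, on graphs with $U^{O(1)}n$ vertices and $U^{O(1)}(n+m)$ edges. The additional time is $U^{O(1)}(m+n\log n)(\log q)^{O(1)}$. The costs in the calls are at most $U^{O(1)}(c(G)+1)$.
\end{theorem}

\paragraph{Patterns.}
Let $\beta$ be an absolute constant such that the shape in Proposition~\ref{prp:skeleton} has at most $\beta\kappa$ edges. A pattern adds to a shape a certificate for its period.

\begin{definition}[Pattern]
A \emph{pattern} consists of a shape with $M\leq\beta\kappa$ edges, an ordering $f_1,\dots,f_M$ of the edges in which the two edges of each pair are consecutive, an integer $0\leq a_0<U$, and \emph{labels} $\delta_1,\dots,\delta_M$. Writing $\mu_0=q$ and $\mu_i=\gcd(\mu_{i-1},\delta_i)$, we require that:
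\begin{itemize}
\item $0\leq\delta_i<\min\{\mu_{i-1},U\}$ for all $i$, and $\mu_M\leq n$;
\item $\delta_i=0$ unless $f_i$ lies on an undirected cycle formed with edges among $f_1,\dots,f_{i-1}$.
\end{itemize}
\end{definition}

\begin{claim}\label{clm:count}
Up to isomorphism there are $U^{O(1)}$ patterns, and they can be listed in time $U^{O(1)}(\log q)^{O(1)}$.
\end{claim}

\begin{proof}
There are $\kappa^{O(\kappa)}2^{O(\kappa)}=U^{O(1)}$ choices for the ordered shape. To test the condition of Definition~\ref{def:shape}, we check for each edge $f$ of $S$ that $T$ is not contained in one SCC of $S^+-f$.

Let $N_j(\mu)$ be the number of ways to choose $j$ further labels when the current modulus is $\mu$. For each divisor $e$ of $\mu$, at most $e$ values of the next label lead to the modulus $\mu/e$. By induction,
\[
N_j(\mu)\leq\sum_{e\mid\mu}e\,N_{j-1}(\mu/e)\leq 2^{j-1}\mu^3\sum_{e\geq1}e^{-2}\leq 2^j\mu^3 .
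\]
There are at most $MU$ choices for the position and value of the first nonzero label, and after it the modulus is less than $U$. So there are at most $1+M2^MU^4=U^{O(1)}$ label sequences, which we list recursively.
\end{proof}

\paragraph{Realizations.}
For a divisor $\mu$ of $q$, let $G_\mu$ have the vertices $(v,\alpha)$ with $v\in V(G)$ and $0\leq\alpha<\min\{\mu,n+1\}$. Each edge $(u,v)$ of $G$ gives an edge of the same cost from $(u,\alpha)$ to $(v,(\alpha+1)\bmod\mu)$ whenever both vertices exist. A walk from $(u,\alpha)$ to $(v,\alpha')$ projects to a walk of $G$ of length $\alpha'-\alpha$ modulo $\mu$. If $\mu\leq n+1$, then every walk of $G$ lifts to $G_\mu$ from every initial counter value.

Fix a pattern. The \emph{gadget} of a group whose first edge is $f_i$ is a private copy of $G_{\mu_{i-1}}$. Let $\tau(v,a)$ be the minimum cost, counted with multiplicity, of a walk in $G$ from $v$ to $t$ of length $r+a_0-a$ modulo $\mu_M$. As $\mu_M\leq n$, Dijkstra's algorithm on the reverse of $G_{\mu_M}$ computes all these values.

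\begin{definition}[Realization]
A \emph{state} of $x\in V(S)$ is a pair $(v,a)$ with $v\in V(G)$ and $0\leq a<U$. It must equal $(s,a_0)$ if $x=x_s$, and satisfy $\tau(v,a)<\infty$ if $x=x_t$. A \emph{realization} chooses a state $(v_x,a_x)$ for every $x\in V(S)$ and a subgraph of every gadget. For each edge $f_i=(x,y)$, the subgraph chosen for its group must contain a walk from some $(v_x,\alpha)$ to some $(v_y,\alpha')$ with
\begin{equation}\label{eq:connect}
\alpha\equiv a_x\quad\text{and}\quad\alpha'\equiv a_y+\delta_i\pmod{\mu_{i-1}}.
\end{equation}
The \emph{cost} of the realization is $\tau(v_{x_t},a_{x_t})$ plus the costs of the chosen subgraphs.
\end{definition}

\begin{claim}[Soundness]\label{clm:sound}
A realization yields a candidate solution of no greater cost.
\end{claim}

\begin{proof}
Project the walk of each edge $f_i=(x,y)$ to a walk $w_i$ of $G$, and give $f_i$ the length $\ell(w_i)$. The modulus of its gadget is a multiple of $\mu_{i-1}$, so
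\[
a_x+\ell(f_i)-a_y\equiv\delta_i\pmod{\mu_{i-1}}.
\]
Hence, for every $i$, the map $x\mapsto a_x$ is a $\mu_i$-potential on the edges $f_1,\dots,f_i$.

We show by induction that $\per(S)$ divides $\mu_i$. This is clear for $i=0$, and the step is trivial if $\delta_i=0$. Otherwise $f_i$ forms an undirected cycle with earlier edges, whose signed length is $\pm\delta_i$ modulo $\mu_{i-1}$. Since $\per(S)$ divides this signed length and divides $\mu_{i-1}$, it divides $\mu_i$.

Let $w'$ be a walk attaining $\tau(v_{x_t},a_{x_t})$. Every walk of $S$ from $x_s$ to $x_t$ has length $a_{x_t}-a_0\equiv r-\ell(w')$ modulo $\mu_M$, hence also modulo $\per(S)$. By Lemma~\ref{lem:chain}, one of these walks has length $r-\ell(w')$ modulo~$q$. Replacing each $f_i$ by $w_i$ and appending $w'$ gives an $st$-walk of length $r\bmod q$. So the union of $w'$ and the $w_i$ is a candidate solution, and its cost is at most that of the realization.
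\end{proof}

\begin{claim}[Completeness]\label{clm:complete}
Let $H$ be a minimal candidate solution containing a cycle. Then some pattern on the shape of Proposition~\ref{prp:skeleton} has a realization of cost at most $c(H)$.
\end{claim}

\begin{proof}
\textbf{Step 1: The pattern.}
List first the edges $f_1,\dots,f_z$ of the cycle $Z$ given by~(b), in their order along $Z$. Then list the other single edges, and then the pairs. Let $F$ be the spanning tree of the underlying undirected graph of $S$ that is built greedily in this order. Define $\phi\colon V(S)\to\mathbb Z$ to be $0$ at the source of $f_1$, and to satisfy $\phi(y)-\phi(x)=\ell(f)$ for every edge $f=(x,y)$ of $F$. On $Z$, its values lie in $[0,\ell(Z)]\subseteq[0,n]$.

For $f_i=(x,y)$, let $\Delta_i=\phi(x)+\ell(f_i)-\phi(y)$ and $\delta_i=\Delta_i\bmod\mu_{i-1}$. If $f_i\in F$, then $\Delta_i=0$. Otherwise $\Delta_i$ is the signed length of the fundamental cycle of $f_i$, whose other edges are earlier in the order. It follows that $\mu_i=\gcd(q,\Delta_1,\dots,\Delta_i)$ is the period of the graph formed by $f_1,\dots,f_i$. In particular:
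\begin{itemize}
\item $\mu_0=\dots=\mu_{z-1}=q$, $\Delta_z=\ell(Z)$, and $\mu_z\leq n$, so all labels are less than $U$;
\item the modulus of the gadget of each pair divides $g_1$;
\item $\mu_M=g$, by~(d).
\end{itemize}
Let $a_x=\phi(x)\bmod q$ for $x$ on $Z$, and $a_x=\phi(x)\bmod\mu_z$ for the other vertices. Then $a_x<U$, and $a_x\equiv\phi(x)\pmod{\mu_{i-1}}$ whenever $x$ is an endpoint of $f_i$. Setting $a_0=a_{x_s}$ completes the pattern.

\medskip
\textbf{Step 2: The realization.}
Let $\pi$ undo the subdivision of $H$ by contracting the second half of each edge. It maps walks to walks of $G$ of the same length. We give $x$ the state $(\pi(x),a_x)$.

For a single edge $f_i=(x,y)$, lift $\pi(W_{f_i})$ to the gadget, starting with the counter value $\phi(x)\bmod\mu_{i-1}$. The lift exists: for $i\leq z$ the counter never exceeds $\ell(Z)\leq n$, and for $i>z$ we have $\mu_{i-1}\leq n$. It satisfies~\eqref{eq:connect} and costs at most $c(W_{f_i})$.

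For a pair $\gamma=\{f_i,f_{i+1}\}$, let $\mu=\mu_{i-1}$, and let $x$ and $x'$ be the sources of $f_i$ and $f_{i+1}$. As $\mu$ divides $g_1$, the graph in~(c) has a $\mu$-potential $\psi$ with $\psi(x)=\phi(x)$. Map $K_\gamma$ to the gadget by $v\mapsto(\pi(v),\psi(v)\bmod\mu)$. The image costs at most $c(K_\gamma)$, and the image of $W_{f_i}$ satisfies~\eqref{eq:connect}. By~(c), we reach $x'$ from $x$ by $f_i$ followed by single edges. Along this walk both $\phi$ and $\psi$ are $\mu_i$-potentials, so $\psi(x')\equiv\phi(x')\pmod{\mu_i}$. Hence the image of $W_{f_{i+1}}$ satisfies~\eqref{eq:connect} too.

Finally, a walk of $S$ from $x_s$ to $x_t$ has length $a_{x_t}-a_0$ modulo $g$. The walk it represents, followed by the final path, is an $st$-walk of $H$, and so has length $r$ modulo $g$. Thus the final path has length $r+a_0-a_{x_t}$ modulo $g$, and $\tau(\pi(x_t),a_{x_t})$ is at most its cost. By~(a), the total cost is at most $c(H)$.
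\end{proof}

\paragraph{The \scss instance of a pattern.}
Let $B=c(G)+1$. We use large costs to select one state per vertex, a usual device in hardness proofs for Steiner problems (see, e.g.,~\cite{GNS}). The instance consists of the gadgets and of the following parts, in which all edges cost~$0$.
\begin{itemize}
\item \emph{Hubs.} For each $x\in V(S)$ and each state $(v,a)$ of $x$, there is a vertex $(x,v,a)$. It costs $B$, plus $\tau(v,a)$ if $x=x_t$. We turn this into an edge cost by splitting the hub into an entry and an exit joined by one edge.
\item \emph{Connectors.} Each edge $f_i=(x,y)$ has its own connectors to the gadget of its group. They lead from $(x,v,a)$ to $(v,\alpha)$ when $\alpha\equiv a$, and from $(v,\alpha')$ to $(y,v,a)$ when $\alpha'\equiv a+\delta_i$, both modulo $\mu_{i-1}$.
\item \emph{Relays.} For each bridge $(x,y)$ of $S$, there is a vertex with edges from all hubs of $y$ and to all hubs of~$x$.
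\item \emph{Terminals.} For each $x\in T$, there is a terminal with edges to and from all hubs of $x$.
\end{itemize}
There are at most $\kappa+1$ terminals, $O(\kappa Un)$ vertices, and $O(\kappa U m+\kappa U^2n)$ edges.

\begin{claim}\label{clm:scss}
A realization of cost $b$ gives a solution of this instance of cost at most $|V(S)|B+b$. Conversely, a solution of cost $|V(S)|B+b$ with $b<B$ gives a realization of cost at most $b$.
\end{claim}

\begin{proof}
Given a realization, take the hubs of its states, its walks with their connectors, and the relays and terminals with their edges to and from these hubs. This graph is strongly connected, because $S$ together with its return edges is.

Conversely, let $\Sigma$ be a strongly connected subgraph containing the terminals, of cost $|V(S)|B+b$ with $b<B$. Consider a walk of $\Sigma$ from a hub to a hub with no hub in between. If it passes through a terminal, its two hubs belong to the same vertex of $S$. If it passes through a relay, it witnesses a return edge of $S^+$. Otherwise it enters a gadget by a connector of an edge $f$, and leaves by a connector of an edge $f'$ of the same group. It then witnesses $f$ if $f=f'$, and a cross edge if $f\neq f'$.

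The vertices that have a hub in $\Sigma$, together with the witnessed edges, form a strongly connected subgraph of $S^+$. Since $|T|\geq2$, each terminal has a neighbor in $\Sigma$, so this subgraph contains $T$. By Definition~\ref{def:shape}, every edge of $S$ is witnessed. Hence every vertex of $S$ has a hub in $\Sigma$, and it has exactly one because $b<B$. These hubs and the parts of $\Sigma$ inside the gadgets form a realization of cost at most $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reduction}]
First compute a cheapest path from $(s,0)$ to $(t,r)$ in $G_q$, if these vertices and such a path exist. It projects to a candidate solution. Then solve the \scss instance of each pattern. Whenever the optimum is less than $(|V(S)|+1)B$, extract a candidate solution by Claims~\ref{clm:scss} and~\ref{clm:sound}. Return the cheapest candidate solution found, or report that there is none.

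Let $H$ be a cheapest candidate solution that is minimal. If $H$ has no cycle, it is a path of length less than~$n$. It then lifts to $G_q$, so the first step finds a solution of cost at most $c(H)$. Otherwise, Claims~\ref{clm:complete} and~\ref{clm:scss} give a pattern whose instance has optimum at most $|V(S)|B+c(H)<(|V(S)|+1)B$. The solution extracted from it costs at most $c(H)$. The bounds follow from Claim~\ref{clm:count}, the size of the instances, and the fact that finite values of $\tau$ are at most $U\,c(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $U\leq n+1$, Theorem~\ref{th:reduction} makes $n^{O(1)}$ calls on graphs of size $n^{O(1)}$. By Theorem~\ref{th:fr}, each call takes time $n^{O(\kappa)}$. Finally, $\kappa\leq\omega(q)$ and $\kappa=O(\log n/\log\log n)$.
\end{proof}

\section{Equivalence with \scss}
\label{sec:equiv}

The converse reduction is essentially that of~\cite[Section~8]{AGW}. We adapt it so that it works for every modulus, gains one terminal, and keeps the number of vertices linear.

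\begin{lemma}\label{lem:converse}
For every $q\geq2$, the problem $(\omega(q)+1)$-\scss reduces to one instance of \ewm with costs and modulus $q$, with $q^{O(1)}n$ vertices and $m+q^{O(1)}n$ edges. It also reduces to one instance of \ewm without costs and with modulus $q$, of size polynomial in $q$, $n$, $m$ and the largest cost.
\end{lemma}

\begin{proof}
Write $q=q_1\cdots q_k$, where the $q_i$ are powers of distinct primes. Let $v_0,\dots,v_k$ be the terminals, repeated if necessary. Replace each vertex $v$ by a path of $q-1$ edges of cost $0$ from $v^-$ to $v^+$. Replace each edge $(u,v)$ by an edge $(u^+,v^-)$ of the same cost. For $1\leq i\leq k$, attach at $v_i^-$ a new cycle of length $q/q_i$ and cost $0$. Set $s=t=v_0^-$ and $r=1$.

An $st$-walk corresponds to a closed walk through $v_0$ in the original graph, with $N_i$ turns around the $i$-th new cycle inserted for each $i$. Its length is $\sum_iN_i\,q/q_i$ modulo $q$. If this is $1$, then reducing modulo $q_i$ shows that $N_i\neq0$ for all $i$. So the closed walk visits all terminals, and spans a solution of \scss of the same cost. Conversely, a solution of \scss has a closed walk through all terminals, and the Chinese remainder theorem provides values $N_i$ that give the remainder $1$.

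To avoid costs, leave the vertices intact, attach the cycles at the $v_i$, and replace each edge $e$ by a path of $q((m+1)c(e)+1)$ edges. A walk of length $1\bmod q$ that uses the set $E'$ of original edges then has $q(m+1)c(E')+q|E'|+\sum_iq/q_i$ distinct edges. As $|E'|\leq m$, minimizing this number minimizes $c(E')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:equiv}]
Combine Lemma~\ref{lem:converse} with Theorem~\ref{th:reduction}, using $U\leq q$ and $\kappa\leq\omega(q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
The first half of item~1 and item~2 follow from Theorem~\ref{th:main}. For the second half of item~1, recall that \scss with unit edge costs is \textsf{W[1]}-hard when parameterized by the number $k$ of terminals~\cite{GNS,CFHM}. Given $k$, search for $q\in\mathcal Q$ with $\omega(q)+1\geq k$, and apply Lemma~\ref{lem:converse}.

For item~3, the calls in Theorem~\ref{th:reduction} have at most $\kappa+1$ terminals, and $(\kappa+1)!=n^{O(1)}$. So we can pad them with polynomially many isolated vertices to ensure $k!\leq N$. Conversely, if $k!\leq N$, then the product $q$ of the first $k$ primes is $2^{O(k\log k)}=N^{O(1)}$, and Lemma~\ref{lem:converse} is a polynomial-time reduction even with $q$ in unary.
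\end{proof}

\section{Lowering the Exponent}
\label{sec:half}

To prove Theorem~\ref{th:half}, we compute realizations directly by dynamic programming. The \emph{primal graph} of a shape is the undirected graph on $V(S)$ in which the endpoints of the edges of each group form a clique. We first bound its treewidth for the skeleton.

\begin{lemma}\label{lem:tw}
If an undirected graph $\Gamma$ is obtained by adding at most $k$ edges to a graph $\Gamma_0$ with $O(k)$ vertices and treewidth at most $3$, then $\Gamma$ has treewidth at most $k/2+O(k^{2/3})$.
\end{lemma}

\begin{proof}
Give each vertex a weight of $1$ plus its number of added edges, so that the total weight is $O(k)$. Let $b=\lceil k^{1/3}\rceil$. In a rooted tree decomposition of $\Gamma_0$, repeatedly take a lowest node whose subtree holds more than $b$ unprocessed weight, delete its bag, and declare the vertices of this subtree processed. We delete $O(k/b)$ vertices, and every remaining component of $\Gamma_0$ has weight at most $b$. Contract these components. The added edges between distinct components form a multigraph with at most $k$ edges and maximum degree at most $b$.

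Split the vertices of this multigraph uniformly at random into $X$ and $X'$. The numbers of edges inside $X$, inside $X'$, and across have expectations at most $k/4$, $k/4$ and $k/2$. Their variances are $O(kb)$, since each edge shares an endpoint with at most $2b$ edges. By Chebyshev's inequality, some split exceeds each of the three bounds by at most $\varepsilon=O(\sqrt{kb})$.

Now move the vertices of $X'$ across one at a time, always making the cut as small as possible. A move increases the cut by at most $b$. If the cut exceeds $k/2+2\varepsilon$, then it is more than twice the number of edges inside what remains of $X'$, so some move decreases it. Hence the cut never exceeds $k/2+2\varepsilon+b$. Doing the same for $X$, starting from the same split, we obtain an ordering of the components in which every cut obeys this bound.

For each component in this order, form a bag from its vertices, the deleted vertices, and the earlier endpoints of the added edges that cross the cut just before it. This is a path decomposition of $\Gamma$ of width $k/2+O(\sqrt{kb}+b+k/b)=k/2+O(k^{2/3})$.
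\end{proof}

\begin{lemma}\label{lem:primal}
The primal graph of the shape built in Section~\ref{sec:skeleton} has treewidth at most $\kappa/2+O(\kappa^{2/3})$.
\end{lemma}

\begin{proof}
The parts coming from different components $C_i$ are joined by bridges, so we can treat each separately. Such a part comes from at most $\kappa+1$ ladders. In each ladder, remove the first single edge on the rail $P_h$. What remains of the ladder meets the earlier ladders only in its attachment $v$. It consists of pendant paths and of a row of cycles (the cells outside long stretches) and cliques of size at most $4$ (the long stretches), in which consecutive members share a rung. Such a row is a subdivision of a graph obtained by gluing cycles and cliques along vertices or edges, so it has treewidth at most $3$. Gluing the ladders at single vertices preserves this bound. We conclude by Lemma~\ref{lem:tw} with $k=\kappa+1$.
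\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:half}]
We run the algorithm of Theorem~\ref{th:reduction}, but replace each call to \scss as follows. Compute an optimal tree decomposition of the primal graph in time $2^{O(\kappa)}$~\cite{BFKKT}, and discard the pattern if the width exceeds the bound of Lemma~\ref{lem:primal}. The pattern of Claim~\ref{clm:complete} is not discarded.

For each group and each choice of states for its at most four endpoints, compute a cheapest subgraph of the gadget containing the walks required by~\eqref{eq:connect}. After adding a new source and a new sink for each walk, this is a problem with at most two source--sink pairs, which is polynomial by Theorem~\ref{th:fr}. A cheapest realization now minimizes a sum of tabulated functions, each depending on a clique of the primal graph. Every vertex has at most $nU$ states. So the usual dynamic program over the tree decomposition finds it in time $(nU)^{\kappa/2+O(\kappa^{2/3})}$. Claims~\ref{clm:sound} and~\ref{clm:complete} give correctness, and $\kappa\leq\omega(q)$ gives the stated bound.

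For $k$-\scss with fixed $k\geq2$, apply Lemma~\ref{lem:converse} with $q$ the product of the first $k-1$ primes.
\end{proof}

\section{Future Work}

\paragraph{The exponent of \scss.}
Theorem~\ref{th:equiv} identifies the optimal exponent of \ewm with costs with that of \scss, but we do not determine this common value. We did not optimize the constant $1/2$ in Theorem~\ref{th:half}, and we do not know whether the exponent can be $o(\omega(q))$. Without costs, our reductions are polynomial but not of linear size, so it is open whether the two exponents still coincide exactly.

\paragraph{Other constraints.}
It would be interesting to extend the Forcing Lemma to other problems raised in~\cite{AGW}: several endpoint pairs with modularity constraints, walks of one exact length, and labels in a finite semigroup. The last two seem to need new ideas, because the values achieved by the walks of a chain no longer form a coset.

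\end{document}
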